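\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Hypergraphs of large codegree with no spanning sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{spanning sphere} in a $k$-graph is a set of edges that covers every vertex and triangulates the $(k-1)$-dimensional sphere. Georgakopoulos, Haslegrave, Montgomery and Narayanan conjectured that every $k$-graph on~$n$ vertices with minimum codegree at least~$n/k$ contains one. We disprove this for all large~$k$ by constructing $k$-graphs with minimum codegree $n/(\log k)^{O(1)}$ that do not even have a spanning tight component. This also disproves a conjecture of Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia, and it determines the codegree thresholds for both problems up to a factor polylogarithmic in~$k$.
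\end{abstract}

\section{Introduction}

The \emph{minimum codegree} $\delta_{k-1}(H)$ of a $k$-graph~$H$ is the largest integer~$d$ such that every set of~$k-1$ vertices lies in at least~$d$ edges. A \emph{spanning sphere} in~$H$ is a set of edges that covers~$V(H)$ and forms the facets of a simplicial complex homeomorphic to~$\mathbb{S}^{k-1}$.

In a graph, a spanning sphere is a Hamilton cycle, and by Dirac's theorem~\cite{Dirac} minimum degree~$n/2$ forces one on $n \geq 3$ vertices. For $3$-graphs, Georgakopoulos, Haslegrave, Montgomery and Narayanan~\cite{GHMN} answered a question of Gowers by showing that minimum codegree $(1/3+o(1))n$ forces a spanning sphere, and that the constant~$1/3$ is best possible. They proposed the following common generalisation.

\begin{conj}[Georgakopoulos, Haslegrave, Montgomery, Narayanan~\cite{GHMN}]
\label{conj:sphere}
Every $k$-graph~$H$ on $n > k$ vertices with $\delta_{k-1}(H) \geq n/k$ contains a spanning sphere.
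\end{conj}

For general~$k$, it follows from a theorem of Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ILMPS} that minimum codegree $(1/2+o(1))n$ suffices.

A closely related problem concerns connectivity. Call two edges of a $k$-graph adjacent if they share~$k-1$ vertices. A \emph{tight component} is a maximal set of edges that is connected under this adjacency, and it is \emph{spanning} if it covers every vertex. The facets of a triangulated sphere all lie in one tight component, so the next statement is a weakening of Conjecture~\ref{conj:sphere}.

\begin{conj}[Illingworth, Lang, M\"uyesser, Parczyk, Sgueglia~\cite{ILMPS}]
\label{conj:component}
Every $k$-graph~$H$ on $n > k$ vertices with $\delta_{k-1}(H) \geq n/k$ has a spanning tight component.
\end{conj}

The case $k=3$ is a result of Georgakopoulos, Haslegrave and Montgomery~\cite{GHM}, and the case $k=4$ was recently proved by Di~Braccio, Hearn, Lada, Neve and Zhang~\cite{DHLNZ}. For the analogues of both problems under a minimum vertex degree condition in $3$-graphs, see Allsop, Lamaison, Lang and Rathke~\cite{ALLR}.

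In this paper, we show that both conjectures are false when~$k$ is large, and that no negative power of~$k$ can take the place of~$1/k$. All logarithms are to base~$2$.

\begin{thm}
\label{thm:main}
Let $k \geq 2^{1000}$. For~$n$ large enough there is a $k$-graph~$H$ on~$n$ vertices with
\[
\delta_{k-1}(H) \geq \frac{n}{(\log k)^{100}}
\]
in which every tight component misses at least $k^{-1-7/\log\log k}\, n$ vertices. In particular, $H$ contains no spanning sphere.
\end{thm}

Note that $(\log k)^{100} < k$ in this range. A double counting argument shows that, at this codegree, the number of missed vertices is best possible up to a factor of~$k^{o(1)}$.

\begin{prop}
\label{prop:tight}
Let $n \geq k \geq 2$ and let~$H$ be a $k$-graph on~$n$ vertices with $\delta_{k-1}(H) \geq \alpha n > 0$. Then some tight component of~$H$ misses at most $n/(\alpha k)$ vertices.
\end{prop}
\begin{proof}
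For a $(k-1)$-set~$T$, let~$C(T)$ be the tight component that contains all edges through~$T$. For a $k$-set~$S$, let~$I(S)$ be the set of $v \in S$ that are missed by $C(S \setminus \{v\})$. If $v, v' \in I(S)$ are distinct, then $C(S \setminus \{v\}) \neq C(S \setminus \{v'\})$, because only the second of these covers~$v$. So no vertex extends both $S \setminus \{v\}$ and $S \setminus \{v'\}$ to edges, as those two edges would be adjacent. It follows that $|I(S)| \leq 1/\alpha$. If every tight component misses at least~$x$ vertices, then
\[
\binom{n}{k-1} x \leq \sum_{S} |I(S)| \leq \frac{1}{\alpha}\binom{n}{k},
\]
and hence $x \leq n/(\alpha k)$.
\end{proof}

Let~$\sigma(k)$ be the infimum of all~$\alpha$ such that, for large~$n$, minimum codegree~$\alpha n$ forces a spanning sphere in a $k$-graph on~$n$ vertices. Define~$\tau(k)$ in the same way for spanning tight components. Both were predicted to equal~$1/k$. Theorem~\ref{thm:main} and the upper bound from~\cite{ILMPS} show that both are~$k^{-o(1)}$.

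\begin{cor}
\label{cor:thresholds}
For $k \geq 2^{1000}$, we have $(\log k)^{-100} \leq \tau(k) \leq \sigma(k) \leq 1/2$.
\end{cor}

Our proof also gives a Ramsey-type result. Gy\'arf\'as~\cite{Gyarfas} proved that every $k$-edge-colouring of the complete $k$-graph~$K_n^{(k)}$ has a colour class that is spanning and connected in the usual sense. For tight connectivity, this fails with far fewer colours.

\begin{thm}
\label{thm:ramsey}
Let $k \geq 2^{1000}$. For~$n$ large enough there is an edge-colouring of~$K_n^{(k)}$ with at most $(\log k)^{18}$ colours in which no colour class has a spanning tight component.
\end{thm}

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

Suppose that we label each $(k-1)$-set~$T$ with a vertex outside~$T$, and take as edges the $k$-sets all of whose $(k-1)$-subsets have the same label. Then each tight component has a single label, and it misses that vertex. The difficulty is to make all codegrees large. As in the proof of Proposition~\ref{prop:tight}, a $k$-set whose $(k-1)$-subsets have~$r$ different labels forces a codegree of at most~$n/r$. Simple rules, such as labelling~$T$ with the smallest vertex outside it, have $r = k$.

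We control the labels by means of a \emph{blueprint}, named after a similar structure in the work of Lo and Pfenninger on monochromatic tight cycles~\cite{LPLehel,LPRamsey}. Their blueprint for a $2$-edge-coloured $k$-graph is an auxiliary edge-coloured $(k-2)$-graph. Each of its edges induces a tight component of the host, and adjacent edges of the same colour induce the same one. They extract a blueprint from the host in order to show that some tight component is large. We go in the opposite direction: we first design a blueprint in which no component is spanning, and then build a host around it. For this we need a similar consistency condition at every scale. Each set receives a sequence of colours, and two sets at distance at most~$t$ that agree in their first~$t$ colours must have the same label.

To find a blueprint with few colours, we need a rule that picks an element outside any given set of size less than~$k$, and that has few possible answers when the set is slightly changed. Composing such a rule with itself takes us from~$k$ to~$k^2$, but in general this squares the number of answers. The reason is that a single change can be felt at both levels of the composition. We keep this effect bounded by taking a $2$-blow-up and applying Hall's theorem after each composition. Each squaring then costs only a constant factor, and at most $\log\log k$ squarings are needed.

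To build the host, we add auxiliary vertices of $(\log k)^{O(1)}$ types. We need that every $(k-1)$-set~$T$ has a type such that adding a vertex of this type and deleting any vertex does not change the label. The auxiliary vertices in~$T$ act as a memory. If one of them is deleted, then a checksum restores the memory. If an original vertex is deleted, then one more colour of the blueprint is written into the memory. After~$t$ deletions of original vertices the memory holds~$t$ colours, and by the consistency condition these are enough to recover the label.

\subsection{Organisation of the Paper}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:selectors}, we construct the rule that picks a missing element, and in Section~\ref{sec:blueprints} we turn it into a blueprint. In Section~\ref{sec:host}, we show that every blueprint with few colours gives a $k$-graph with large codegree. Theorems~\ref{thm:main} and~\ref{thm:ramsey} are deduced in Section~\ref{sec:proof}.

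\section{Preliminaries}
\label{sec:prelim}

We write $[n] = \{1, \dots, n\}$, and $\Z_m$ for the ring of integers modulo~$m$. For a set~$U$, the families of subsets of~$U$ of size exactly~$k$, less than~$k$ and at most~$k$ are denoted by $\binom{U}{k}$, $\binom{U}{<k}$ and $\binom{U}{\leq k}$. The symmetric difference of~$Z$ and~$Z'$ is $Z \sd Z'$. All ground sets are finite.

We use Hall's theorem in the following form.

\begin{fact}
\label{fact:hall}
Let $d \geq 1$ and let~$G$ be a bipartite graph with classes~$P$ and~$Q$. If all degrees in~$P$ are at least~$d$ and all degrees in~$Q$ are at most~$d$, then~$G$ has a matching that covers~$P$.
\end{fact}

For a map~$\psi$ defined on $\binom{V}{k-1}$, let~$H_\psi$ be the $k$-graph on~$V$ whose edges are the $k$-sets~$e$ such that~$\psi$ is constant on $\binom{e}{k-1}$. We call this constant value the \emph{label} of~$e$. Adjacent edges share a $(k-1)$-set, which gives the following.

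\begin{fact}
\label{fact:labels}
All edges in a tight component of~$H_\psi$ have the same label.
\end{fact}

\section{Selectors}
\label{sec:selectors}

In this section, we show how to pick an element outside a set so that nearby sets lead to few different elements. A result in this spirit is due to Mirzakhani and Vondr\'ak~\cite{MV}, who found Sperner labellings of the lattice points of a large simplex with at most four labels on each upward cell. It suggested that such a rule might exist, though we use a different construction.

\begin{defn}
A \emph{$k$-selector on~$U$} is a map $\varphi \colon \binom{U}{<k} \to U$ with $\varphi(Z) \notin Z$ for all~$Z$. We write $\varphi^+(Z) = Z \cup \{\varphi(Z)\}$ and call~$\varphi$ \emph{reversible} if~$\varphi^+$ is injective. For a set $Z \subseteq U$ of any size and an integer $t \geq 0$, let
\[
\Lambda^\varphi_t(Z) = \Bigl\{ u \in U \colon u = \varphi(Z') \text{ for some } Z' \in \tbinom{U}{<k} \text{ with } |(Z \sd Z') \setminus \{u\}| \leq t \Bigr\}.
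\]
We say that~$\varphi$ is \emph{$s$-stable} if $|\Lambda^\varphi_t(Z)| \leq 2s^t$ for all $Z \subseteq U$ and all $t \geq 0$.
\end{defn}

Note that a change at~$u$ itself is not counted in the definition of $\Lambda^\varphi_t(Z)$. This is what will allow us to compose selectors. It also means that the case $t=0$ needs an argument.

\begin{fact}
\label{fact:zero}
If~$\varphi$ is a reversible $k$-selector on~$U$, then $|\Lambda^\varphi_0(Z)| \leq 2$ for all $Z \subseteq U$.
\end{fact}
\begin{proof}
Let $u \in \Lambda_0^\varphi(Z)$, so $u = \varphi(Z \setminus \{u\})$. If $u \notin Z$, then $u = \varphi(Z)$. If $u \in Z$, then $\varphi^+(Z \setminus \{u\}) = Z$, and this holds for at most one $u \in Z$.
\end{proof}

The next lemma is the main step of this section.

\begin{lem}
\label{lem:square}
If there is a reversible $s$-stable $k$-selector on~$U$, then there is a reversible $8s$-stable $k^2$-selector on $U \times U \times \{0,1\}$.
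\end{lem}
\begin{proof}
Let~$\varphi$ be the given selector. For $Z \subseteq U \times U$ and $i \in U$, let
\[
Z_i = \{u \in U \colon (i,u) \in Z\} \quad \text{and} \quad R(Z) = \{i \in U \colon |Z_i| \geq k\}.
\]
We refer to $\{i\} \times U$ as row~$i$. Suppose that $|Z| < k^2$. Then $|R(Z)| < k$, so $i = \varphi(R(Z))$ is defined. Since $i \notin R(Z)$, we have $|Z_i| < k$, and we may set $\theta(Z) = (i, \varphi(Z_i))$. This defines a $k^2$-selector~$\theta$ on $U \times U$.

\begin{claim}
\label{claim:compose}
For every $Z \subseteq U \times U$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Lambda_t^\theta(Z)| \leq 4(t+1)s^t$ for all $t \geq 0$. \label{C1}
\item $Z$ has at most two preimages under~$\theta^+$. \label{C2}
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
Let $(i,u) \in \Lambda_t^\theta(Z)$, say $\theta(Z') = (i,u)$ and $|(Z \sd Z') \setminus \{(i,u)\}| \leq t$. Let $j \leq t$ be the number of elements of $Z \sd Z'$ outside row~$i$. Then
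\[
|(R(Z) \sd R(Z')) \setminus \{i\}| \leq j \quad \text{and} \quad |(Z_i \sd Z'_i) \setminus \{u\}| \leq t-j.
\]
As $\varphi(R(Z')) = i$ and $\varphi(Z_i') = u$, we have $i \in \Lambda_j^\varphi(R(Z))$ and $u \in \Lambda_{t-j}^\varphi(Z_i)$. Choosing~$j$, then~$i$ and then~$u$, we obtain $|\Lambda_t^\theta(Z)| \leq \sum_{j=0}^t 2s^j \cdot 2s^{t-j}$, which is~\ref{C1}.

Now suppose that $\theta^+(Z') = Z$ and let $\theta(Z') = (i,u)$, so $Z' = Z \setminus \{(i,u)\}$. The sets~$R(Z)$ and~$R(Z')$ agree outside~$i$, so $i \in \Lambda_0^\varphi(R(Z))$. This leaves at most two choices for~$i$. Moreover, $\varphi^+(Z_i') = Z_i$. Since~$\varphi$ is reversible, $i$ determines~$Z_i'$ and hence~$u$. This proves~\ref{C2}.
\end{proof}

We now restore reversibility by passing to a $2$-blow-up. Let $U_* = U \times U \times \{0,1\}$ and let $\pi \colon U_* \to U \times U$ be the projection. Let~$P$ and~$Q$ be disjoint copies of $\binom{U_*}{<k^2}$ and $\binom{U_*}{\leq k^2}$. Join each $Z \in P$ to the two members $Z \cup \{(v,0)\}$ and $Z \cup \{(v,1)\}$ of~$Q$, where $v = \theta(\pi(Z))$. Since $v \notin \pi(Z)$, neither $(v,0)$ nor $(v,1)$ lies in~$Z$, and so all degrees in~$P$ are~$2$.

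Suppose that $S \in Q$ is joined to $Z \in P$, and let $v = \theta(\pi(Z))$. Then $\theta^+(\pi(Z)) = \pi(S)$. Given~$S$, Claim~\ref{claim:compose}\ref{C2} leaves at most two choices for~$\pi(Z)$ and hence for~$v$. As $Z = S \setminus \pi^{-1}(v)$, all degrees in~$Q$ are at most~$2$.

By Fact~\ref{fact:hall}, there is a matching that covers~$P$. Define $\varphi_*(Z)$ to be the element that this matching adds to~$Z$. Then~$\varphi_*$ is a reversible $k^2$-selector on~$U_*$ with $\pi(\varphi_*(Z)) = \theta(\pi(Z))$ for all~$Z$.

It remains to check stability. Let $Z \subseteq U_*$. If $\varphi_*(Z') = (v,b)$ and $|(Z \sd Z') \setminus \{(v,b)\}| \leq t$, then $\theta(\pi(Z')) = v$ and $|(\pi(Z) \sd \pi(Z')) \setminus \{v\}| \leq t$. Thus $\Lambda_t^{\varphi_*}(Z) \subseteq \Lambda_t^\theta(\pi(Z)) \times \{0,1\}$. For $t \geq 1$, Claim~\ref{claim:compose}\ref{C1} gives
\[
|\Lambda_t^{\varphi_*}(Z)| \leq 8(t+1)s^t \leq 2(8s)^t.
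\]
For $t=0$, the required bound holds by Fact~\ref{fact:zero}.
\end{proof}

\begin{cor}
\label{cor:selector}
Let~$M$ be a positive integer and let~$L$ be a power of~$2$. Then there is a reversible $L^3M$-stable $M^L$-selector on a set of size $(4M)^L/2$.
\end{cor}
\begin{proof}
First let $L=1$ and $|U| = 2M$. Each set in $\binom{U}{<M}$ can be extended by one element in more than~$M$ ways, and each set in $\binom{U}{\leq M}$ arises from at most~$M$ such extensions. So Fact~\ref{fact:hall} gives a reversible $M$-selector on~$U$. It is $M$-stable, by Fact~\ref{fact:zero} when $t=0$ and because $|U| = 2M$ when $t \geq 1$. Lemma~\ref{lem:square} takes us from~$L$ to~$2L$, since $8L^3M = (2L)^3M$ and $2((4M)^L/2)^2 = (4M)^{2L}/2$.
\end{proof}

\section{Blueprints}
\label{sec:blueprints}

We now define our version of a blueprint. There is no host yet, so the tight component induced by a set~$Z$ is represented by an element~$\varphi(Z)$ that this component is going to miss.

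\begin{defn}
Let $k$, $q$ and~$L$ be positive integers. A \emph{$(k,q,L)$-blueprint on~$U$} consists of a map $\varphi \colon \binom{U}{\leq k} \to U$ and colourings $c_1, \dots, c_L$ of $\binom{U}{\leq k}$, each with at most~$q$ colours, such that for all $Z, Z' \in \binom{U}{\leq k}$,
\begin{enumerate}[label=\textup{(BP\arabic*)}, leftmargin=4em]
\item $\varphi(Z) \notin Z$, \label{BP1}
\item if $t \in [L]$, $|Z \sd Z'| \leq 2t$ and $c_j(Z) = c_j(Z')$ for all $j \in [t]$, then $\varphi(Z) = \varphi(Z')$, and \label{BP2}
\item if $c_j(Z) = c_j(Z')$ for all $j \in [L]$, then $\varphi(Z) = \varphi(Z')$. \label{BP3}
\end{enumerate}
\end{defn}

The case $t=1$ of~\ref{BP2} corresponds to the consistency condition in~\cite{LPRamsey}. The following lemma shows that every stable selector extends to a blueprint. The use of polynomial evaluations as colours comes from the colour reduction technique of Linial~\cite{Linial}.

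\begin{lem}
\label{lem:colour}
Let $s$ and~$L$ be positive integers and let $p \geq 4s^2L$ be a prime. If $|U| \leq p^L$ and there is an $s$-stable $(k+1)$-selector on~$U$, then there is a $(k,p^2,L)$-blueprint on~$U$.
\end{lem}
\begin{proof}
Let~$\varphi$ be the selector, so~\ref{BP1} holds. Assign distinct polynomials $f_u \in \F_p[x]$ of degree less than~$L$ to the elements $u \in U$.

Fix $Z \in \binom{U}{\leq k}$. We claim that there are distinct $x_1, \dots, x_L \in \F_p$ such that
\begin{equation}
\label{eq:isolate}
\parbox{0.8\textwidth}{for all $t \in [L]$ and $u \in \Lambda^\varphi_{2t}(Z) \setminus \{\varphi(Z)\}$, the polynomials~$f_u$ and~$f_{\varphi(Z)}$ differ at one of $x_1, \dots, x_t$.}
\end{equation}
Indeed, choose a sequence of~$L$ distinct elements of~$\F_p$ uniformly at random. Two distinct polynomials of degree less than~$L$ agree at fewer than~$L$ points, so they agree at all of $x_1, \dots, x_t$ with probability at most $(L/p)^t$. Hence~\eqref{eq:isolate} fails with probability at most
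\[
\sum_{t \geq 1} 2s^{2t}(L/p)^t \leq 2\sum_{t \geq 1} 4^{-t} < 1.
\]
Fix such a sequence and set $c_j(Z) = (x_j, f_{\varphi(Z)}(x_j)) \in \F_p^2$ for $j \in [L]$. We do this separately for every~$Z$.

Suppose that $c_j(Z) = c_j(Z')$ for all $j \in [t]$. Then~$f_{\varphi(Z)}$ and~$f_{\varphi(Z')}$ agree at the first~$t$ points chosen for~$Z$. If $|Z \sd Z'| \leq 2t$, then $\varphi(Z') \in \Lambda_{2t}^\varphi(Z)$, and~\eqref{eq:isolate} gives $\varphi(Z') = \varphi(Z)$. If $t = L$, then the two polynomials agree at~$L$ distinct points and so are equal. Thus~\ref{BP2} and~\ref{BP3} hold.
\end{proof}

\begin{cor}
\label{cor:blueprint}
Let $k \geq 2^{1000}$. Then there is a $(k,q,L)$-blueprint on a set~$U$, where
\[
q \leq (\log k)^{18}, \qquad L \leq \tfrac14 \log k \qquad \text{and} \qquad |U| \leq k^{1+6/\log\log k}.
\]
\end{cor}
\begin{proof}
Let $\kappa = \log k$, so $\log \kappa \geq 8$. Let~$L$ be the power of~$2$ with $\kappa/\log\kappa \leq L < 2\kappa/\log\kappa$, and let $M = \lfloor k^{1/L} \rfloor + 1$. Then $L \leq \kappa/4$, $M^L > k$ and $M \leq 2k^{1/L} \leq 2\kappa$. Let $s = L^3M \leq \kappa^4/32$. By Corollary~\ref{cor:selector}, there is an $s$-stable $M^L$-selector on a set~$U$ with
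\[
|U| \leq (4M)^L \leq 8^L k \leq k^{1+6/\log\kappa}.
\]
Its restriction to $\binom{U}{\leq k}$ is an $s$-stable $(k+1)$-selector. By Bertrand's postulate, there is a prime~$p$ with $4s^2L \leq p \leq 8s^2L \leq \kappa^9$. Since $p \geq 4M$, we have $|U| \leq p^L$, and the result follows from Lemma~\ref{lem:colour}.
\end{proof}

\section{Building a hypergraph from a blueprint}
\label{sec:host}

The purpose of this section is to prove the following lemma. The point is that the bound on the codegree depends on neither~$k$ nor~$|U|$.

\begin{lem}
\label{lem:host}
Let $k \geq 2$, suppose that there is a $(k,q,L)$-blueprint on~$U$, and let $m = 2L^2q+1$. For~$n$ large enough there is a $k$-graph~$H$ on~$n$ vertices with $\delta_{k-1}(H) \geq n/(3m^5)$ in which every tight component misses at least $n/(3|U|)$ vertices.
\end{lem}

The label of a $(k-1)$-set in~$H$ will depend on a subset~$Z$ of~$U$ and on the state of a memory, which is an element of an abelian group. The next lemma says that one of a few possible updates of the memory always protects the label against the loss of an element of~$Z$. The update is chosen before we know which element is lost.

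\begin{lem}
\label{lem:memory}
Let $(\varphi, c_1, \dots, c_L)$ be a $(k,q,L)$-blueprint on~$U$. Then there are an abelian group~$A$, a set $D \subseteq A$ with $0 \in D$ and $|D| \leq 2L^2q$, and a map $\Phi \colon \binom{U}{\leq k} \times A \to U$ such that, for all $Z \in \binom{U}{\leq k}$ and $a \in A$,
\begin{enumerate}[label=\textup{(M\arabic*)}, leftmargin=4em]
\item $\Phi(Z,a) \notin Z$ and $\Phi(Z,0) = \varphi(Z)$, and \label{M1}
\item there is $d \in D$ such that $\Phi(Z', a+d) = \Phi(Z,a)$ for all $Z' \subseteq Z$ with $|Z \setminus Z'| \leq 1$. \label{M2}
\end{enumerate}
\end{lem}

\subsection{Proof of Lemma~\ref{lem:host} assuming Lemma~\ref{lem:memory}}

We need one more tool. It is a function of a set of vertices which, by a suitable choice of one additional vertex, can either be protected against a deletion or be given any value we like.

\begin{prop}
\label{prop:register}
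Let~$m$ be odd and let $x, y \colon W \to \Z_m$. For $B \subseteq W$, write $x(B) = \sum_{w \in B} x(w)$ and $y(B) = \sum_{w \in B} y(w)$, and let
\[
r(B) = x(B)y(B) + \sum_{w \in B} x(w)y(w).
\]
Then the following hold for every $B \subseteq W$.
\begin{enumerate}[label=\textup{(R\arabic*)}, leftmargin=4em]
\item If $w \in W \setminus B$ satisfies $(x(w), y(w)) = (-x(B), -y(B))$, then $r((B \cup \{w\}) \setminus \{v\}) = r(B)$ for all $v \in B \cup \{w\}$. \label{R1}
\item For every $\gamma \in \Z_m$, there is $(\xi, \eta) \in \Z_m^2$ such that $r(B \cup \{w\}) = \gamma$ for all $w \in W \setminus B$ with $(x(w), y(w)) = (\xi, \eta)$. \label{R2}
\end{enumerate}
\end{prop}
\begin{proof}
Let $B' = B \cup \{w\}$. In~\ref{R1} we have $x(B') = y(B') = 0$, so $x(B' \setminus \{v\})\,y(B' \setminus \{v\}) = x(v)y(v)$ for all $v \in B'$. Hence $r(B' \setminus \{v\}) = \sum_{w' \in B'} x(w')y(w')$. This does not depend on~$v$, and for $v = w$ it equals~$r(B)$.

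For~\ref{R2}, note that if $(x(w), y(w)) = (\xi, \eta)$, then
\[
r(B') = r(B) + \xi\, y(B) + (x(B) + 2\xi)\,\eta.
\]
As~$m$ is odd, we can choose~$\xi$ with $x(B) + 2\xi = 1$ and then solve for~$\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
Let $A$, $D$ and~$\Phi$ be given by Lemma~\ref{lem:memory}. Since $|D| \leq m$, we may write $D = \{d_h \colon h \in \Z_m\}$, with repetitions allowed and with $d_0 = 0$.

Let~$V$ be the disjoint union of sets~$X$ and~$W$ of sizes $\lfloor n/2 \rfloor$ and $\lceil n/2 \rceil$. Partition~$X$ as equally as possible into classes~$X_u$ with $u \in U$. Give each vertex $w \in W$ a \emph{type}
\[
\bigl(g(w), x_0(w), y_0(w), x_1(w), y_1(w)\bigr) \in \Z_m^5,
\]
using the~$m^5$ types as equally as possible. For $i \in \{0,1\}$, let~$r_i$ be the function of Proposition~\ref{prop:register} for the maps~$x_i$ and~$y_i$.

For $T \in \binom{V}{k-1}$, let $Z(T) = \{u \in U \colon T \cap X_u \neq \varnothing\}$ and let $i(T) \in \{0,1\}$ be the parity of $|T \cap X|$. Define $\gamma(T), h(T) \in \Z_m$ and $a(T) \in A$ by
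\begin{equation}
\label{eq:state}
\begin{gathered}
\gamma(T) = r_{i(T)}(T \cap W), \qquad h(T) = \gamma(T) - \sum_{w \in T \cap W} g(w), \\
a(T) = d_{h(T)} + \sum_{w \in T \cap W} d_{g(w)}.
\end{gathered}
\end{equation}
One should think of~$\gamma(T)$ as a checksum, of~$h(T)$ as the value of~$g$ that is missing from this checksum, and of~$a(T)$ as the state of the memory. Set
\[
\psi(T) = \Phi(Z(T), a(T)) \quad \text{and} \quad H = H_\psi.
\]
In particular, a set $T \subseteq X$ has $a(T) = 0$ and receives the label $\varphi(Z(T))$ prescribed by the blueprint.

Let~$C$ be a tight component of~$H$. By Fact~\ref{fact:labels}, all its edges have the same label $u \in U$. If one of them met~$X_u$, then it would have a $(k-1)$-subset~$T$ with $\psi(T) = u \in Z(T)$, contrary to~\ref{M1}. So~$C$ misses~$X_u$, which has size at least $n/(3|U|)$ for large~$n$.

Each type is used for at least $n/(3m^5) + k$ vertices when~$n$ is large. So the following claim gives the bound on the codegree.

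\begin{claim}
For every $T \in \binom{V}{k-1}$, there is a type such that $T \cup \{w\}$ is an edge of~$H$ for all $w \in W \setminus T$ of this type.
\end{claim}
\begin{proof}[Proof of Claim]
Let $B = T \cap W$ and $i = i(T)$. By~\ref{M2}, there is $h^* \in \Z_m$ such that
\begin{equation}
\label{eq:update}
\Phi(Z', a(T) + d_{h^*}) = \psi(T) \quad \text{for all $Z' \subseteq Z(T)$ with $|Z(T) \setminus Z'| \leq 1$.}
\end{equation}
We choose the type of~$w$ so that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g(w) = h(T)$, \label{Ta}
\item $(x_i(w), y_i(w)) = (-x_i(B), -y_i(B))$, and \label{Tb}
\item $r_{1-i}(B \cup \{w\}) = \gamma(T) + h^*$. \label{Tc}
\end{enumerate}
This is possible, since by~\ref{R2} we can ensure~\ref{Tc} by prescribing only $x_{1-i}(w)$ and $y_{1-i}(w)$. Let $w \in W \setminus T$ have this type and let $B' = B \cup \{w\}$. By~\ref{Ta} and~\eqref{eq:state},
\begin{equation}
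\label{eq:sums}
\sum_{w' \in B'} g(w') = \gamma(T) \quad \text{and} \quad \sum_{w' \in B'} d_{g(w')} = a(T).
\end{equation}
Let $v \in T \cup \{w\}$ and $T' = (T \cup \{w\}) \setminus \{v\}$. We have to show that $\psi(T') = \psi(T)$.

\medskip
\noindent\textbf{\boldmath Case A: $v \in W$.}
Here $Z(T') = Z(T)$, $i(T') = i$ and $T' \cap W = B' \setminus \{v\}$. By~\ref{Tb} and~\ref{R1}, we have $\gamma(T') = \gamma(T)$. The first equation in~\eqref{eq:sums} now gives $h(T') = g(v)$, and the second gives $a(T') = a(T)$. Hence $\psi(T') = \psi(T)$.

\medskip
\noindent\textbf{\boldmath Case B: $v \in X$.}
Here $i(T') = 1-i$ and $T' \cap W = B'$. By~\ref{Tc}, we have $\gamma(T') = \gamma(T) + h^*$. So~\eqref{eq:sums} gives $h(T') = h^*$ and $a(T') = a(T) + d_{h^*}$. The set~$Z(T')$ is obtained from~$Z(T)$ by removing at most one element, and hence $\psi(T') = \psi(T)$ by~\eqref{eq:update}.
\end{proof}

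This proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:memory}}

The memory consists of a counter and~$L$ cells. It is meant to hold the first few colours of a set from which~$Z$ was obtained by deletions. However, $\Phi$ has to be defined for all states, including those that describe no such set. In that case we start again from~$Z$.

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
We may assume that $c_1, \dots, c_L$ take values in~$\Z_q$. Let $A = \Z_{L+1} \times \Z_q^L$. We write its elements as $a = (t; a_1, \dots, a_L)$ with $t \in \{0, \dots, L\}$. Let~$D$ be the set of elements for which at most one of $a_1, \dots, a_L$ is non-zero. Then $0 \in D$ and $|D| \leq (L+1)Lq \leq 2L^2q$. By adding an element of~$D$, we can give arbitrary new values to~$t$ and to any one~$a_j$.

Let $Z \in \binom{U}{\leq k}$ and $a = (t; a_1, \dots, a_L) \in A$. We call $Y \in \binom{U}{\leq k}$ a \emph{source for $(Z,a)$} if
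\begin{enumerate}[label=\textup{(S\arabic*)}, leftmargin=4em]
\item $Z \subseteq Y$, \label{S1}
\item $c_j(Y) = a_j$ for all $j \in [t]$, and
\item $|Y \setminus Z| \leq t$ or $t = L$.
\end{enumerate}
Any two sources~$Y$ and~$Y'$ for $(Z,a)$ satisfy $\varphi(Y) = \varphi(Y')$. Indeed, if $t = 0$, then $Y = Y' = Z$. If $0 < t < L$, then $|Y \sd Y'| \leq 2t$ and we apply~\ref{BP2}. If $t = L$, then we apply~\ref{BP3}. We may therefore define
\[
\Phi(Z,a) =
\begin{cases}
\varphi(Y) & \text{if $Y$ is a source for $(Z,a)$,} \\
\varphi(Z) & \text{if $(Z,a)$ has no source.}
\end{cases}
\]
By~\ref{BP1} and~\ref{S1}, we have $\Phi(Z,a) \notin Z$. Also~$Z$ is a source for $(Z,0)$. So~\ref{M1} holds.

To prove~\ref{M2}, we define a set~$Y$ and a state $a' \in a + D$ as follows.
\begin{itemize}
\item If $(Z,a)$ has no source, let $Y = Z$. Obtain~$a'$ from~$a$ by replacing~$t$ with~$1$ and~$a_1$ with~$c_1(Y)$.
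\item If $(Z,a)$ has a source and $t < L$, let~$Y$ be a source. Obtain~$a'$ from~$a$ by replacing~$t$ with~$t+1$ and~$a_{t+1}$ with~$c_{t+1}(Y)$.
\item If $(Z,a)$ has a source and $t = L$, let~$Y$ be a source and let $a' = a$.
\end{itemize}
In each case $\Phi(Z,a) = \varphi(Y)$, and~$Y$ is a source for $(Z', a')$ whenever $Z' \subseteq Z$ and $|Z \setminus Z'| \leq 1$. Thus $\Phi(Z',a') = \Phi(Z,a)$ for all such~$Z'$, as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ramsey}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the $(k,q,L)$-blueprint on~$U$ given by Corollary~\ref{cor:blueprint}, and let~$H$ be the $k$-graph that Lemma~\ref{lem:host} builds from it. We have $m = 2L^2q+1 \leq 3L^2q \leq (\log k)^{20}/2$, so
\[
\delta_{k-1}(H) \geq \frac{n}{3m^5} \geq \frac{n}{(\log k)^{100}}.
\]
Since $k^{1/\log\log k} \geq 3$, every tight component misses at least $n/(3|U|) \geq k^{-1-7/\log\log k}\,n$ vertices.
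\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Take the same blueprint and let $n \geq |U|$. Partition the vertex set of~$K_n^{(k)}$ into non-empty classes~$X_u$ with $u \in U$. For an edge~$e$, let $Z(e) = \{u \in U \colon e \cap X_u \neq \varnothing\}$, and give~$e$ the colour $c_1(Z(e))$. This uses at most $(\log k)^{18}$ colours. Adjacent edges~$e$ and~$e'$ satisfy $|Z(e) \sd Z(e')| \leq 2$. So by~\ref{BP2} with $t=1$, the element $u = \varphi(Z(e))$ is the same for all edges~$e$ in a tight component of a colour class. By~\ref{BP1}, this component misses~$X_u$.
\end{proof}

\section{Concluding Remarks}

The only property of spheres that we used is that their facets lie in one tight component. So the $k$-graphs in Theorem~\ref{thm:main} contain no spanning triangulation of any connected $(k-1)$-dimensional manifold.

We have not tried to optimise the exponent~$100$ or the bound $k \geq 2^{1000}$. Our construction says nothing about small uniformities, and it would be interesting to know the first~$k$ at which each of Conjectures~\ref{conj:sphere} and~\ref{conj:component} fails.

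A polylogarithmic gap remains in Corollary~\ref{cor:thresholds}. A spanning tight component in the link of a vertex gives one in the whole hypergraph, so~$\tau(k)$ is non-increasing in~$k$. We do not know its limit.

\begin{prob}
Does $\tau(k)$ tend to~$0$ as $k \to \infty$?
\end{prob}

A negative answer would require an absolute constant~$r$ and, for every~$k$, a rule that labels each $(k-1)$-set with a vertex outside it, so that at most~$r$ labels occur on the subsets of any $k$-set and on the supersets of any $(k-2)$-set. Corollary~\ref{cor:selector} with $M=2$ gives such a rule with $r = O((\log k)^3)$. Deciding whether~$r$ can be bounded seems to be the natural next step.

\end{document}
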